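\documentclass[a4paper]{amsart}

\title[Topological cyclic homology of complex cobordism]
{Topological cyclic homology of complex cobordism \\
and the Adams--Novikov resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Th}{Th}
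\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tot}{Tot}

\newcommand{\A}{\mathscr{A}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\F}{\mathbb{F}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SP}{\mathrm{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\uMU}{\underline{MU}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Z}{\mathbb{Z}}

\renewcommand{\:}{\colon}

\begin{document}

\begin{abstract}
We construct an action of the infinite special unitary group $SU$ on the
topological cyclic homology $\TC(MU)$ of complex cobordism, and determine
the $p$-adic homotopy type of its homotopy orbits, at every prime. The
answer is the first stage of the minimal Adams--Novikov resolution of the
sphere, plus an explicit wedge of odd suspensions of $BP$. This gives all
homotopy groups of the orbit spectrum, and a cosimplicial resolution of
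$\TC(MU)$ by spectra of known homotopy type. As an application of the
action, we prove that $K_*(MU) \to K_*(\Z)$ is surjective at all odd
primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, put $q = 2p-2$, and complete all spectra at $p$. The
algebraic $K$-theory of a connective ring spectrum $R$ is the pullback of
$K(\pi_0 R)$ and the topological cyclic homology $\TC(R)$ over
$\TC(\pi_0 R)$, see \cite{DGM13}. The homotopy type of $\TC$ is known at
both ends of the chain $S \to MU \to H\Z$. B\"okstedt, Hsiang and Madsen
\cite{BHM93} proved that
\begin{equation} \label{eq:tcs}
\TC(S) \simeq S \vee \Sigma\CP^\infty_{-1} \,,
\end{equation}
and for odd $p$ the work of B\"okstedt and Madsen \cite{BM94} gives
\begin{equation} \label{eq:tcz}
\TC(\Z) \simeq j \vee \Sigma j \vee \Sigma^{-1}\ell \vee
\bigvee_{i=2}^{p-2} \Sigma^{2i-1}\ell \vee \Sigma^{2p-1}\ell \,,
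\end{equation}
see also \cite{BM19}. Here $\ell$ is the Adams summand, and $j$ is the fiber
of a map $\ell \to \Sigma^q\ell$ that is detected by the Steenrod power
$\SP^1$.

The case of $MU$ matters because it involves all chromatic heights, and
because $K(S)$ can be approached by descent along $S \to MU$ \cite{DR18}.
Lun{\o}e-Nielsen and Rognes proved the Segal conjecture for $\THH(MU)$ in
\cite{LNR11}, and recently found the continuous mod~$p$ homology of its
circle Tate construction \cite{LNR26}. These are steps towards the mod~$p$
homology of $\TC(MU)$. They take this route because a direct calculation of
the homotopy groups appears to be out of reach.

We show that once a natural group action has been divided out, the whole
homotopy type can be written down, in a form parallel to~\eqref{eq:tcz}.
For each $k\ge0$ choose a map $r_k \: BP \to \Sigma^{qp^k}BP$ that lifts the
cohomology class $\SP^{p^k}(1)$, reading $\SP^i$ as $\mathrm{Sq}^{2i}$ when
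$p=2$. Let
\begin{equation} \label{eq:jbp}
J_{BP} = \fib\Bigl( r = (r_k)_k \: BP \longto
\prod_{k\ge0} \Sigma^{qp^k} BP \Bigr) \,.
\end{equation}
This is the part of the minimal Adams--Novikov resolution of $S$ that lies
in filtrations $0$ and $1$. We write $S[SU]$ for the $E_\infty$ ring
$\Sigma^\infty_+ SU$.

\begin{thm} \label{thm:main}
There is a map of $E_\infty$ rings $\lambda \: S[SU] \to \TC(MU)$, whose
composite with $\TC(MU) \to \THH(MU)$ extends to an equivalence of
$MU$-algebras $MU \wedge SU_+ \simeq \THH(MU)$. The homotopy orbits
$\TC(MU)_{hSU} = \TC(MU) \wedge_{S[SU]} S$ of the resulting action split as
$$
\TC(MU)_{hSU} \simeq J_{BP} \vee
\bigvee_{n\ge0} (\Sigma^{2n-1} BP)^{\vee a_n} \,,
$$
where
$$
\sum_{n\ge0} a_n z^n = 1 + \frac{z}{1-z}
\prod_{\substack{i\ge1 \\ i \ne p^k-1}} \frac{1}{1-z^i}
- \sum_{k\ge0} z^{(p-1)p^k} \,.
$$
\end{thm}

Let $P(i)$ be the number of partitions of $i$, and let
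$\Ext^{s,t} = \Ext^{s,t}_{BP_*BP}(BP_*, BP_*)$ be the Adams--Novikov
$E_2$-term.

\begin{cor} \label{cor:groups}
The homotopy groups of $\TC(MU)_{hSU}$ are $\Z_p$ in degrees $-1$ and $0$,
$$
\pi_{2n-1} \TC(MU)_{hSU} \cong
\Z_p^{\,P(0) + \dots + P(n-1)} \oplus \Ext^{1,2n}
$$
for $n\ge1$, and zero in all other degrees.
\end{cor}

The torsion summand is cyclic \cite[5.2.6]{Ra86}. For odd $p$ it has order
$p^{1+v_p(n)}$ if $p-1$ divides $n$, and is trivial otherwise. For $p=2$ it
has order $2$ for odd $n$, order $4$ for $n=2$, and order $2^{2+v_2(n)}$ for
even $n\ge4$.

The spectrum $\TC(MU)$ is recovered from its orbits by a cobar
construction.

\begin{cor} \label{cor:resolution}
There is a cosimplicial spectrum $Y^\bullet$ with
$$
Y^s \simeq \Bigl( J_{BP} \vee \bigvee_{n\ge0}
(\Sigma^{2n-1} BP)^{\vee a_n} \Bigr) \wedge (BSU^s)_+
$$
and $\TC(MU) \simeq \Tot Y^\bullet$. The fiber of
$\TC(MU) \to \Tot_s Y^\bullet$ is $(3s+2)$-connective.
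\end{cor}

Proposition~\ref{prop:homotopy} describes $\pi_* Y^s$ algebraically. We do
not determine the differentials in the associated spectral sequence, so we
stop short of the homotopy groups of $\TC(MU)$ itself. The map $\lambda$
does have the following consequence before passing to orbits.

\begin{thm} \label{thm:linearization}
For odd $p$, the linearization map $K(MU) \to K(\Z)$ is surjective on
$p$-adic homotopy groups in every degree.
\end{thm}

This fails with $S$ in place of $MU$. Indeed, the trace
$K_{2p-1}(\Z) \to \THH_{2p-1}(\Z) = \Z/p$ is onto \cite{Ro98}, while
$\THH_{2p-1}(S) = 0$ for odd $p$.

\subsection{Organization}
Section~2 reduces Theorem~\ref{thm:main} to a geometric statement about
$\THH(MU)$ and a calculation for cyclotomic bases. The geometric statement
is proved in Section~4, using a class of cyclotomic Thom spectra set up in
Section~3. The calculation occupies Sections~5 and~6.
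Theorem~\ref{thm:linearization} is proved in Section~7.

\subsection{History}
An equivalence $\THH(MU) \simeq MU \wedge SU_+$ was found by Blumberg, Cohen
and Schlichtkrull \cite{BCS10}, and Rognes \cite{Ro20} showed that the
exterior generators of $\pi_*\THH(MU)$ can be chosen to be cycles for the
circle action. Descent along $\THH(MU) \to MU$ is central to \cite{HW22} and
\cite{HRW}. The resulting motivic $E_2$-term for $\TC(BP)$ has been computed
by machine through the $33$-stem at $p=2$ and the $97$-stem at $p=3$
\cite{JS}.

The fact that $MU$ is a cyclotomic base is due to Devalapurkar, Hahn, Raksit
and Yuan, in unpublished work, and to Carmeli and Luecke \cite{CL}. Blumberg,
Mandell and Yuan \cite{BMY} have a genuinely equivariant variant, with a
descent theorem. Our Lemma~\ref{lem:chi} is a form of the construction in
\cite{CL}, with the same representation of the circle. What we add to this
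is the cyclotomic map from $S[SU]$, the identification of $\TC$ relative to
$MU$ with homotopy orbits, and the calculation of its homotopy type.

The cancellation in Lemma~\ref{lem:cofiber} is modeled on an argument for
$H\F_p$-modules in \cite[\S2]{CMM21}. We do not use the main theorem of
\cite{LNR11}, but Proposition~\ref{prop:kernel} rests on the phenomenon
behind its proof, namely that the poles of the Frobenius are Steenrod
operations. Section~6 combines Schanuel's lemma with the even cell arguments
familiar from Priddy's construction of $BP$ \cite{Pr80}.

\section{Strategy of proof}

We state two theorems, \ref{thm:pushout} and~\ref{thm:base}, and derive
Theorem~\ref{thm:main} and Corollary~\ref{cor:resolution} from them.

We work with $\infty$-categories and Borel equivariant objects, as in
\cite{NS18}. Spectra and their colimits are implicitly $p$-completed, except
in Sections~3 and~4. Homology and cohomology have coefficients in $\F_p$. We
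write $H = H\F_p$, and $\A$ for the Steenrod algebra. Let $\T$ be the circle
group, and identify $\T/C_p$ with $\T$ by the $p$-th power map.

By a \emph{cyclotomic spectrum} we mean a spectrum $X$ with $\T$-action and
a $\T$-equivariant map $\varphi \: X \to X^{tC_p}$. These form a symmetric
monoidal stable $\infty$-category. The forgetful functor to spectra is
conservative, symmetric monoidal and colimit-preserving. Tensoring with the
unit object gives a symmetric monoidal functor $Y \mapsto Y^\triv$ from
spectra, and its right adjoint is $\TC$. We use the following three facts.

\begin{enumerate}
\item[(T1)] For bounded below $X$ we have
$(X^{tC_p})^{h\T} \simeq X^{t\T}$, and $\TC(X)$ is the fiber of
$\can - \varphi^{h\T} \: X^{h\T} \to X^{t\T}$. See
\cite[II.4.2, II.4.3]{NS18}.
\item[(T2)] On connective cyclotomic spectra, $\TC$ takes
$(-1)$-connective values and preserves all colimits, up to $p$-completion.
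See \cite[2.5, 2.7]{CMM21}.
\item[(T3)] For an $E_\infty$ ring $B$, the map $i \: B \to \THH(B)$ exhibits
$\THH(B)$ as the free $E_\infty$ ring with $\T$-action on $B$. Its Frobenius
is the unique $\T$-equivariant $E_\infty$ map for which $\varphi \circ i$ is
the composite
$$
B \overset{\Delta_p}\longto (B^{\wedge p})^{tC_p} \longto \THH(B)^{tC_p} \,.
$$
Here $\Delta_p$ is the Tate diagonal, and $B^{\wedge p} \to \THH(B)$ is the
$C_p$-equivariant extension of $i$. See \cite[IV.2.2, IV.2.3]{NS18}.
\end{enumerate}

Composing $\Delta_p$ with the multiplication instead gives the
\emph{Tate-valued Frobenius} $\varphi_B \: B \to B^{tC_p}$, which is natural
in $B$. The following notion is the $p$-typical form of that in
\cite[3.2.1]{HRW}.

\begin{dfn}
A \emph{cyclotomic base} is a connective cyclotomic $E_\infty$ ring $B$ with
trivial $\T$-action, such that the $E_\infty$ map underlying $\varphi$ is
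$\varphi_B$. We call it \emph{even} if $B$ is complex orientable, $H_*(B)$ is
of finite type and concentrated in even degrees, and $H_0(B) = \F_p$.
\end{dfn}

\begin{thm} \label{thm:pushout}
There is a cyclotomic base $\uMU$ with underlying $E_\infty$ ring $MU$, and
a pushout square of cyclotomic $E_\infty$ rings
$$
\xymatrix{
S[SU]^\triv \ar[r] \ar[d] & \THH(MU) \ar[d] \\
S^\triv \ar[r] & \uMU
}
$$
in which the vertical maps are the augmentations. The upper map extends to
an equivalence of underlying $MU$-algebras $MU \wedge SU_+ \simeq \THH(MU)$.
\end{thm}

The underlying spectrum of an even cyclotomic base is a wedge of even
suspensions of $BP$, by Lemma~\ref{lem:even}.

\begin{thm} \label{thm:base}
Let $B$ be an even cyclotomic base, with
$B \simeq \bigvee_n (\Sigma^{2n} BP)^{\vee b_n}$. Then
$$
\TC(B) \simeq J_{BP} \vee \bigvee_{n\ge0} (\Sigma^{2n-1} BP)^{\vee a_n} \,,
\qquad
\sum_n a_n z^n = 1 + \frac{z}{1-z} \sum_n b_n z^n
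- \sum_{k\ge0} z^{(p-1)p^k} \,.
$$
\end{thm}

Here $\TC$ is applied to the cyclotomic spectrum $B$, not to $\THH(B)$. The
idea of the proof is to cancel most of the source and target in (T1), so
that $\TC(B)$ becomes the fiber of a map $d \: B \to C$ between connective
wedges of suspensions of $BP$. We then show that the kernel of $d$ in
homology is spanned by the unit. Thus $S \to B \to C$ is the start of an
Adams--Novikov resolution, and such a resolution is unique up to trivial
summands.

Let $\lambda \: S[SU] \to \TC(MU)$ be adjoint to the upper map in
Theorem~\ref{thm:pushout}. For an $E_1$ $MU$-algebra $R$, the cyclotomic
spectrum $\THH(R)$ is a $\THH(MU)$-module, so $SU$ acts on it and on
$\TC(R)$. Put
$$
\TC(R/MU) = \TC\bigl( \THH(R) \wedge_{\THH(MU)} \uMU \bigr) \,.
$$

\begin{prop} \label{prop:orbits}
For connective $E_1$ $MU$-algebras $R$ there is a natural equivalence
$\TC(R)_{hSU} \simeq \TC(R/MU)$.
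\end{prop}

\begin{proof}
By Theorem~\ref{thm:pushout}, $\THH(R) \wedge_{\THH(MU)} \uMU$ is the
realization of the bar construction
$[s] \mapsto \THH(R) \wedge S[SU^s]^\triv$. By (T2), $\TC$ commutes with
this realization and with each smash product by $S[SU^s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:resolution}]
The case $R = MU$ of the proposition gives
$\TC(MU)_{hSU} \simeq \TC(\uMU)$. The base $\uMU$ is even, with
$\sum_n b_n z^n = \prod_{i \ne p^k-1} (1-z^i)^{-1}$, so the theorem follows
from Theorem~\ref{thm:base}.

Write $\Lambda = S[SU]$, and let $Y^\bullet$ be the smash product over
$\Lambda$ of $\TC(MU)$ with the Amitsur complex of $\Lambda \to S$. Since
$S \wedge_\Lambda S \simeq S[BSU]$, we have
$Y^s \simeq \TC(MU)_{hSU} \wedge (BSU^s)_+$. The fiber of
$\TC(MU) \to \Tot_s Y^\bullet$ is the smash product over $\Lambda$ of
$\TC(MU)$ with $s+1$ copies of $\fib(\Lambda \to S)$. The former is
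$(-1)$-connective and the latter is $3$-connective.
\end{proof}

\begin{remark}
Each smash power of $\uMU$ is also an even cyclotomic base. The fiber of
$S^\triv \to \Tot_s \uMU^{\wedge(\bullet+1)}$ is $(s+1)$-connective, so
$\TC(S) \simeq \Tot \TC(\uMU^{\wedge(\bullet+1)})$ by (T2), compare
\cite{BMY}. Theorem~\ref{thm:base} gives the homotopy type of every term in
this descent from $MU$ to the sphere.
\end{remark}

\section{Cyclotomic Thom spectra}

This section produces cyclotomic $E_\infty$ rings from data that are linear
over connective $K$-theory $ku$. The pushout square in
Theorem~\ref{thm:pushout} will come from a cofiber sequence of such data.

Let $\V = \Omega^\infty ku$ be the group completion of the symmetric
monoidal $\infty$-groupoid $\V_0 = \coprod_n BU(n)$ of complex vector
spaces. One-point compactification extends to a symmetric monoidal functor
$V \mapsto S^V$ from $\V$ to spectra. Let $L$ be the standard character of
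$\T$, and put
$$
\rho = 1 + L + \dots + L^{p-1} \,.
$$
Tensoring with $\rho$ defines a $\T$-equivariant $ku$-linear self-map of
$ku$, where $ku$ has the trivial action. We denote it by $\rho$ as well. It
yields a symmetric monoidal functor $V \mapsto S^{V \otimes \rho}$ from $\V$
to $\Sp^{B\T}$.

Fix an isomorphism between $\rho|C_p$ and the regular representation that
takes $1$ in the trivial summand to a positive multiple of the sum of the
group elements. It identifies $\rho$, as a $C_p$-map, with the composite
\begin{equation} \label{eq:nu}
ku \overset{\nu}\longto C_{p+} \wedge ku \longto ku
\end{equation}
of the diagonal and fold maps. Hence it identifies $S^{V\otimes\rho}$ with
$(S^V)^{\wedge p}$ as a $C_p$-spectrum.

\begin{lemma} \label{lem:chi}
There is a transformation
$$
\chi \: S^V \longto \Theta(V) = (S^{V\otimes\rho})^{tC_p}
$$
of lax symmetric monoidal functors $\V \to \Sp^{B\T}$, where the source has
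the trivial action and the target has the residual action. After the actions
are forgotten, it agrees with the Tate diagonal of $S^V$, as a
transformation of lax symmetric monoidal functors.
\end{lemma}

\begin{proof}
Let $\mathscr{C}$ be the $\infty$-category of finite spectra with
$\T$-action. Let $\mathscr{N}$ be the thick tensor ideal of objects whose
restriction to $C_p$ lies in the thick subcategory generated by $C_{p+}$.
The functor $(-)^{tC_p} \: \mathscr{C} \to \Sp^{B\T}$ vanishes on
$\mathscr{N}$, so it factors through $\mathscr{C}/\mathscr{N}$ as a lax
symmetric monoidal functor \cite[I.3.6]{NS18}.

For $V$ in $\V_0$, the inclusion $1 \subset \rho$ gives a symmetric monoidal
transformation $S^V \to S^{V\otimes\rho}$. Its cofiber lies in
$\mathscr{N}$, because $C_p$ acts freely on the unit sphere of
$V \otimes (\rho-1)$. It is therefore a homotopy between two $E_\infty$ maps
$\V_0 \to \Pic(\mathscr{C}/\mathscr{N})$. The target is grouplike, so this
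homotopy extends uniquely over $\V$. We define $\chi$ as the composite
$$
S^V \longto (S^V)^{hC_p} \longto (S^V)^{tC_p}
\overset{\simeq}\longto (S^{V\otimes\rho})^{tC_p} \,.
$$

Now forget the residual action. Since $S^V$ is finite, $\chi$ extends to an
equivalence $S^{tC_p} \wedge S^V \simeq \Theta(V)$. Thus $\Theta$ is a
symmetric monoidal functor to invertible $S^{tC_p}$-modules. The Tate
diagonal extends to a second symmetric monoidal transformation
$S^{tC_p} \wedge S^V \to \Theta(V)$, which is an equivalence because $\V$ is
grouplike. We must compare two homotopies between $E_\infty$ maps
$\V \to \Pic(S^{tC_p})$, and it suffices to do so on $\V_0$.

There $\chi$ is induced by the diagonal map $S^V \to (S^V)^{\wedge p}$ of
pointed spaces. On finite pointed spaces $X$, both the diagonal map and
$\Delta_p$ define lax symmetric monoidal transformations
$\Sigma^\infty X \to (\Sigma^\infty X^{\wedge p})^{tC_p}$. These agree,
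because $\Sigma^\infty$ is the unit for Day convolution of reduced functors,
and hence is initial among reduced lax symmetric monoidal functors. Compare
\cite[\S IV.3]{NS18}.
\end{proof}

For an object $E$ with $\T$-action, let $\pi^*E$ be $E$ with the action
pulled back along the $p$-th power map $\pi \: \T \to \T$. The subgroup
$C_p$ acts trivially on $\pi^*E$.

\begin{dfn}
A \emph{Frobenius module} is a $ku$-module $E$ with $ku$-linear $\T$-action,
together with an equivariant $ku$-linear map $\psi \: \pi^*E \to E$. Let
$\mathbf{bu}$ be the Frobenius module $bu = \Sigma^2 ku$, with the trivial
action and $\psi = \rho$.
\end{dfn}

Frobenius modules form a stable $\infty$-category, in which fibers and
cofibers are formed on underlying spectra. We regard $bu$ as
$\tau_{\ge2}ku$, so that $\Omega^\infty bu = BU \subset \V$.

For a map $f \: E \to bu$ of connective spectra, let
$$
\Th(f) = \colim_{x \in \Omega^\infty E} S^{f(x)}
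$$
be its Thom spectrum. This is an $E_\infty$ ring, and the space of
$E_\infty$ maps $\Th(f) \to A$ is the space of nullhomotopies of the
composite from $E$ to the Picard spectrum of $A$ \cite{AB19}. Hence $\Th$
takes colimits of connective spectra over $bu$ to colimits of $E_\infty$
rings.

\begin{dfn} \label{dfn:M}
Let $f \: E \to \mathbf{bu}$ be a map of connective Frobenius modules, and
put $X = \Omega^\infty E$. The cyclotomic $E_\infty$ ring $M(E)$ is
$\Th(f)$, with the $\T$-action coming from $E$ and $f$, and with Frobenius
\begin{equation} \label{eq:frob}
\colim_{x \in X} S^{f(x)} \overset{\chi}\longto
\colim_{x \in X} (S^{f(x)\otimes\rho})^{tC_p} \longto
\Bigl( \colim_{x \in X} S^{f(x)\otimes\rho} \Bigr)^{tC_p}
= \Th(\rho \circ \pi^*f)^{tC_p} \overset{\psi}\longto \Th(f)^{tC_p} \,.
\end{equation}
\end{dfn}

We explain why \eqref{eq:frob} is equivariant. The group $\T \times \T$ acts
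on $\colim_X S^{f(x)\otimes\rho}$, the first factor through $(X,f)$ and the
second through $\rho$. Form the Tate construction for $1 \times C_p$. The
first two maps in \eqref{eq:frob} are then equivariant for
$\T \times \T/C_p$, and we restrict to the diagonal circle. Its preimage in
$\T \times \T$ is the circle of pairs $(z^p, z)$, which contains
$1 \times C_p$. Restricted to this circle, the colimit is
$\Th(\rho \circ \pi^*f)$. The last map is induced by $\psi$ and the homotopy
$f \circ \psi \simeq \rho \circ \pi^*f$ that is part of the map $f$. All
three are $E_\infty$ maps, natural in $f$. So $M$ is a functor on connective
Frobenius modules over $\mathbf{bu}$.

\begin{lemma} \label{lem:M}
The functor $M$ preserves pushouts. If $E$ has the trivial action,
$\psi = \id$ and $f = 0$, then
$M(E) \simeq S[\Omega^\infty E]^\triv$, naturally in the $ku$-module $E$.
\end{lemma}

\begin{proof}
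Pushouts of cyclotomic $E_\infty$ rings are detected on underlying
$E_\infty$ rings, and $\Th$ preserves them. In the second situation
\eqref{eq:frob} reduces to
$X_+ \wedge S \to X_+ \wedge S^{tC_p} \to S[X]^{tC_p}$, which is the
Frobenius of $S[X]^\triv$.
\end{proof}

\section{The unitary action}

Here we prove Theorem~\ref{thm:pushout}. Recall that
$ku^*(B\T) = \Z[\beta][[e]]$, where $\beta$ is the Bott class and
$e \in ku^2(B\T)$ is the Euler class of $L$, normalized by $\beta e = L-1$.
Homotopy classes of equivariant $ku$-linear maps
$\Sigma^a ku \to \Sigma^b ku$, with trivial actions, are elements of
$ku^{b-a}(B\T)$. The identity $L^p - 1 = \rho \cdot (L-1)$ gives
\begin{equation} \label{eq:euler}
\pi^*e = e \cdot \rho \,,
\end{equation}
since $\beta$ is not a zero divisor.

Let $\mathbf{bsu}$ be the Frobenius module $\Sigma^4 ku$, with the trivial
action and $\psi = \id$. A homotopy witnessing \eqref{eq:euler} makes
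multiplication by $e$ a map of Frobenius modules
$\mathbf{bu} \to \mathbf{bsu}$. Let $F$ be its fiber, and let
$\mathbf{su} = \Sigma^{-1}\mathbf{bsu}$. We get a pushout square of
connective Frobenius modules
\begin{equation} \label{eq:square}
\xymatrix{
\mathbf{su} \ar[r] \ar[d] & F \ar[d]^f \\
0 \ar[r] & \mathbf{bu} \rlap{\,,}
}
\end{equation}
which we view as a square over $\mathbf{bu}$. Note that
$\Omega^\infty \mathbf{su} = SU$.

\begin{prop} \label{prop:thh}
There is an equivalence $M(F) \simeq \THH(MU)$ of cyclotomic $E_\infty$
rings, under which $M(f)$ is the augmentation.
\end{prop}

\begin{proof}
Smash the cofiber sequence $\T_+ \to S^0 \to S^L$ with $bu$. The Thom
isomorphism turns the second map into multiplication by $e$. Hence
$F \simeq \T_+ \wedge bu$ as a $ku$-module with $\T$-action, and $f$ is the
collapse map. Let $i \: bu \to F$ be the inclusion at $1 \in \T$. Since
$\Th$ preserves colimits, $\Th(i) \: MU \to M(F)$ exhibits $M(F)$ as the
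free $E_\infty$ ring with $\T$-action on $MU$, and $M(f)$ is the equivariant
extension of the identity.

By (T3), it remains to identify $\varphi \circ \Th(i)$. By naturality of the
first two maps in \eqref{eq:frob}, it is the composite
\begin{equation} \label{eq:restricted}
MU \longto \Bigl( \colim_{V \in BU} S^{V\otimes\rho} \Bigr)^{tC_p}
\longto M(F)^{tC_p} \,,
\end{equation}
where the first map is induced by $\chi$ and the second by
$\psi \circ i \: bu \to F$. The map $\psi \circ i$, with its given homotopy,
is a $C_p$-equivariant $ku$-linear lift of $\rho \: bu \to bu$ through $f$.
The homotopy classes of such lifts form a torsor under the group of
$C_p$-equivariant $ku$-linear maps $bu \to \Sigma^3 ku$. This group is
$ku^1(BC_p)$, which vanishes since $BC_p$ has no integral cohomology in odd
degrees.

We may therefore replace $\psi \circ i$ by any other lift. By \eqref{eq:nu},
one such lift is
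$$
bu \overset{\nu}\longto C_{p+} \wedge bu \longto \T_+ \wedge bu \,.
$$
On Thom spectra it induces the $C_p$-maps
$\colim_V (S^V)^{\wedge p} \to MU^{\wedge p} \to \THH(MU)$. The first is
assembled from the smash powers of the structure maps $S^V \to MU$, and the
second is the map in (T3). By Lemma~\ref{lem:chi} and the lax symmetric
monoidal naturality of $\Delta_p$, the resulting $E_\infty$ map
$MU \to (MU^{\wedge p})^{tC_p}$ is the Tate diagonal of $MU$. Hence
\eqref{eq:restricted} is the composite required in (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pushout}]
Let $\uMU = M(\mathbf{bu})$. Applying $M$ to \eqref{eq:square} gives the
asserted pushout square, by Lemma~\ref{lem:M} and
Proposition~\ref{prop:thh}. The action on $\uMU$ is trivial. The
augmentation $\THH(MU) \to \uMU$ is cyclotomic and is a retraction of
$MU \to \THH(MU)$, so (T3) shows that the Frobenius of $\uMU$ has underlying
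map $\varphi_{MU}$. Finally, $i$ splits $f$ non-equivariantly, so
$F \simeq bu \oplus \Sigma^3 ku$ as spectra over $bu$. Passing to Thom
spectra gives $MU \wedge SU_+ \simeq \THH(MU)$.
\end{proof}

\section{The poles of the Frobenius}

We now express $\TC(B)$, for an even cyclotomic base $B$, as the fiber of a
map $d$ between connective spectra of finite type. The main result of the
section is Proposition~\ref{prop:kernel}, which finds the kernel of $d$ in
homology.

Say that a connective $p$-complete spectrum has \emph{even cells} if its
homology is of finite type and concentrated in even degrees. It is then the
completion of a CW spectrum of finite type with cells in even dimensions
only. A \emph{$BP$-wedge} is a spectrum
$\bigvee_{n\ge0} (\Sigma^{2n} BP)^{\vee b_n}$ with each $b_n$ finite. It is
also the product of its summands. Recall that $H^*(BP)$ is the quotient
algebra of $\A$ by the two-sided ideal generated by the Bockstein, and that
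it is minimally generated as an algebra by the $\SP^{p^k}$.

\begin{lemma} \label{lem:even}
\begin{enumerate}
\item If a map $X \to X'$ of spectra with even cells is injective in
homology, then its cofiber has even cells, and any map from $X$ to a
$BP$-wedge extends over $X'$.
\item A retract of a $BP$-wedge is a $BP$-wedge. In particular, every even
cyclotomic base is a $BP$-wedge.
\item Every comodule primitive in the homology of a $BP$-wedge is a
Hurewicz image.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the cofiber has homology in even degrees, so its cohomology with
coefficients in a $BP$-wedge vanishes in odd degrees. The obstruction to
extending lies in degree $1$.

In (2), the cohomology of the retract is projective, hence free, over the
connected algebra $H^*(BP)$. The retract has even cells, so the elements of
a basis lift to maps into suspensions of $BP$. Together these induce an
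isomorphism in cohomology. An even cyclotomic base $B$ is a retract of
$MU \wedge B$, which is a free $MU$-module on generators of even degree.

Part (3) holds because the only primitives in $H_*(BP)$ are the multiples of
the unit.
\end{proof}

Let $B$ be an even cyclotomic base, and put $B_* = \pi_*B$. This is a
degreewise finitely generated free $\Z_p$-module, with $B_0 = \Z_p$. A
complex orientation $t$ gives
$$
\pi_* B^{h\T} = B_*[[t]] \,, \qquad
\pi_* B^{t\T} = B_*((t)) \,, \qquad
\pi_* B^{tC_p} = B_*((t))/[p](t) \,,
$$
with $|t| = -2$, and $\can$ is the inclusion. We abbreviate the ring map
$\varphi^{h\T} \: B^{h\T} \to B^{t\T}$ to $\phi$. It fits in a commutative
square
\begin{equation} \label{eq:phi}
\xymatrix{
B^{h\T} \ar[r]^-{\phi} \ar[d] & B^{t\T} \ar[d] \\
B \ar[r]^-{\varphi_B} & B^{tC_p} \rlap{\,.}
}
\end{equation}
The action is trivial, so the left-hand map has a multiplicative section
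$c \: B \to B^{h\T}$. Its fiber is $N = \Sigma^{-2}B^{h\T}$, which maps to
$B^{h\T}$ by multiplication by $t$.

Let $I \subset B_*$ be the ideal generated by the coefficients of $[p](t)$.
We write $I^k((t))$ for the series with all coefficients in $I^k$.

\begin{lemma} \label{lem:contract}
We have $\phi(t) \in [p](t) \cdot B_*((t))$. If $f \in tB_*[[t]]$ has all
its coefficients in $I^k$, for some $k\ge0$, then $\phi(f) \in I^{k+1}((t))$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:phi}, since $t$ maps to zero in
$B_*$. The two ring maps $\can \circ c$ and $\phi \circ c$ give two complex
orientations of $B^{t\T}$. Their formal group laws are isomorphic, so the
coefficients of the two $p$-series generate the same ideal. Hence
$\phi(I) \subset I((t))$, and $\phi(I^k) \subset I^k((t))$. Now write
$$
f = x_1 t + \dots + x_k t^k + t^{k+1} g
$$
with $x_j \in I^k$ and $g \in B_*[[t]]$. Since $\phi(t) \in I((t))$, each
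term is mapped into $I^{k+1}((t))$.
\end{proof}

\begin{dfn}
Let $C$ be the cofiber of $\can - \phi \: N \to B^{t\T}$, and let
$d \: B \to C$ be the composite of $(\can - \phi) \circ c$ with
$B^{t\T} \to C$.
\end{dfn}

Since $B^{h\T} \simeq B \vee N$, it follows from (T1) that
\begin{equation} \label{eq:fibd}
\TC(B) \simeq \fib(d \: B \to C) \,.
\end{equation}
Both $\can$ and $\phi$ are unital, so $d$ takes $1 \in \pi_0 B$ to zero.

\begin{lemma} \label{lem:cofiber}
The classes $t^{-k}$ for $k\ge0$ define an equivalence
$\bigvee_{k\ge0} \Sigma^{2k} B \to B^{t\T} \to C$. In particular, $C$ is a
$BP$-wedge.
\end{lemma}

\begin{proof}
Decompose $B_*((t))$ as $B_*[t^{-1}] \oplus tB_*[[t]]$, and let $\phi_+$ be
the endomorphism of $tB_*[[t]]$ given by $\phi$ followed by the projection.
We must show that $1 - \phi_+$ is bijective.

Filter $tB_*[[t]]$ by the subgroups of series with all coefficients in
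$I^k$. Since $I \cap B_0 = p\Z_p$, we have
$$
p^k B_{2m} \subset I^k \cap B_{2m} \subset p^{k-m} B_{2m}
$$
for $k \ge m$. The filtration is therefore complete and Hausdorff in each
degree. By Lemma~\ref{lem:contract}, $\phi_+$ raises filtration, so
$\sum_{k\ge0} \phi_+^k$ converges and is inverse to $1 - \phi_+$.
\end{proof}

\begin{lemma} \label{lem:factor}
Let $\eta \: B \to A$ be an $E_\infty$ map to a connective $E_\infty$
$H$-algebra, and let $g \: A^{t\T} \to D$ be a map of $H$-modules that
vanishes on $tA_*[[t]]$. Then $g \circ \eta^{t\T} \: B^{t\T} \to D$ factors
through $C$.
\end{lemma}

\begin{proof}
The $p$-series vanishes over $A_*$, so the ring map
$\eta^{t\T} \circ \phi$ takes $t$ to zero, by Lemma~\ref{lem:contract}. Its
restriction to the free $B^{h\T}$-module $N$ is therefore null. The
restriction of $g \circ \eta^{t\T} \circ \can$ to $N$ factors through the
$H$-linear composite
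$$
\Sigma^{-2}A^{h\T} \overset{t}\longto A^{h\T} \longto A^{t\T}
\overset{g}\longto D \,.
$$
This is zero on homotopy groups, hence null.
\end{proof}

\begin{prop} \label{prop:kernel}
The kernel of $d_* \: H_*(B) \to H_*(C)$ is $H_0(B) = \F_p$.
\end{prop}

\begin{proof}
Let $u \: B \to H$ be the $E_\infty$ map given by truncation and reduction
mod~$p$. It generates $H^0(B)$. We first show that $\SP^k(u)$ lies in the
image of $d^*$ for each $k\ge1$.

Let $g_k \: H^{t\T} \to H^{tC_p} \to \Sigma^{qk} H$ be the $H$-linear map
that extracts the coefficient of $t^{-(p-1)k}$. By Lemma~\ref{lem:factor},
$g_k \circ u^{t\T}$ extends to a class $\gamma_k \in H^{qk}(C)$. The map
$g_k$ vanishes on $H^{h\T}$, so $\can$ contributes nothing to
$d^*(\gamma_k)$. By \eqref{eq:phi} and naturality of the Tate-valued
Frobenius, $-d^*(\gamma_k)$ is the composite
$$
B \overset{u}\longto H \overset{\varphi_H}\longto H^{tC_p}
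\longto \Sigma^{qk} H \,.
$$
The component of $\varphi_H$ in degree $qk$ is $\pm\SP^k$, by
\cite[IV.1.15]{NS18}. Thus $d^*(\gamma_k) = \pm\SP^k(u)$.

Next we show that $d_*$ is injective on the primitives of degree $2n > 0$.
By Lemma~\ref{lem:even}, a nonzero primitive is the Hurewicz image $y$ of a
class $x \in \pi_{2n}B$. Let $A = H \wedge B$, with its $E_\infty$ map
$\eta \: B \to A$, so that $y = \eta(x) \in A_{2n}$. Let
$g \: A^{t\T} \to A$ be the $H$-linear map that extracts the constant term.
By Lemma~\ref{lem:factor}, $g \circ \eta^{t\T}$ extends to a map
$\gamma \: C \to A$. Writing
$$
\eta^{t\T}\phi(x) = \sum_j y_j t^j \,, \qquad y_j \in A_{2n+2j} \,,
$$
we have $\gamma(d(x)) = y - y_0$.

The image of this series in $\pi_{2n} A^{tC_p}$ is $\varphi_A(y)$. By
naturality of the Tate diagonal, $\varphi_A(y)$ comes from
$((S^{2n})^{\wedge p})^{tC_p}$, through the $C_p$-map
$y^p \: (S^{2n})^{\wedge p} \to A$. The source of that map is
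$2pn$-connective, and $2pn > 2n$. So $\varphi_A(y)$ maps to zero in
$(\tau_{\le 2n}A)^{tC_p}$. For an $H$-module with trivial action, the map
from the $\T$-Tate construction to the $C_p$-Tate construction is injective
on homotopy groups. Hence $y_j = 0$ for $j \le 0$, and
$\gamma(d(x)) = y \ne 0$. Since $A$ is an $H$-module, $\pi_*(\gamma)$
factors through the Hurewicz map of $C$. This shows that $d_*(y) \ne 0$.

Finally, let $Q = \im(d^*) + \F_p\{u\} \subset H^*(B)$. By the first step,
and because the Bockstein of $u$ vanishes, $Q$ contains $\A u$. It is
therefore an $\A$-submodule. If $H^*(B)/Q$ were nonzero, then a nonzero
functional on its lowest degree would be a primitive of positive degree in
the kernel of $d_*$. This contradicts the second step. So $d^*$ is onto in
positive degrees, and $d_*$ is injective there. We have already seen that
$d_*(1) = 0$.
\end{proof}

\section{The splitting}

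In this section we prove Theorem~\ref{thm:base} and
Corollary~\ref{cor:groups}. Write $W = \prod_k \Sigma^{qp^k}BP$ for the
target in \eqref{eq:jbp}, and let $\overline{BP}$ be the cofiber of the unit
$S \to BP$. Since $\pi_0 W = 0$, the map $r$ factors through a map
$\bar r \: \overline{BP} \to W$. In cohomology, $\bar r^*$ takes the
generators of $H^*(W)$ to the minimal generators $\SP^{p^k}$ of the
augmentation ideal of $H^*(BP)$. So $\bar r^*$ is surjective, and induces an
isomorphism on $\A$-module indecomposables.

\begin{prop} \label{prop:schanuel}
Let $d' \: BP \to C'$ be a map to a $BP$-wedge. Suppose that $d'$ is null on
$S$ and is injective in homology in positive degrees. Then there is a
$BP$-wedge $C''$ and an equivalence $C' \simeq W \vee C''$, under which $d'$
corresponds to $(r, 0)$.
\end{prop}

\begin{proof}
The map $d'$ factors through a map $\bar d \: \overline{BP} \to C'$. Both
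$\bar r$ and $\bar d$ are injective in homology. By Lemma~\ref{lem:even}(1)
there are maps $a \: W \to C'$ and $b \: C' \to W$ with
$a \bar r \simeq \bar d$ and $b \bar d \simeq \bar r$. Then
$\bar r^* \circ (ba)^* = \bar r^*$, so $(ba)^*$ is the identity on the
indecomposables of $H^*(W)$. It is therefore surjective, and hence bijective
since $H^*(W)$ is of finite type. Thus $ba$ is an equivalence, and $a$ is
the inclusion of a wedge summand. The complementary summand $C''$ is a
$BP$-wedge by Lemma~\ref{lem:even}(2), and $d' \simeq ar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Write $B \simeq BP \vee B'$, where $B'$ is a $BP$-wedge with $H_0(B') = 0$.
By Proposition~\ref{prop:kernel}, the restriction $d|B'$ is injective in
homology. It has a retraction by Lemma~\ref{lem:even}(1), so
$C \simeq B' \vee C'$, where the cofiber $C'$ of $d|B'$ is a $BP$-wedge. Let
$d' \: BP \to C'$ be the induced map. By \eqref{eq:fibd},
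$$
\TC(B) \simeq \fib(d) \simeq \fib(d') \,.
$$
The map $d'$ is zero on $\pi_0$. It has the same kernel in homology as $d$,
so Proposition~\ref{prop:schanuel} applies, and
$$
\TC(B) \simeq J_{BP} \vee \Sigma^{-1} C'' \,.
$$

It remains to count summands. Let $b(z) = \sum_n b_n z^n$. By
Lemma~\ref{lem:cofiber} the corresponding series for $C$ is $b(z)/(1-z)$. The
series for $B'$ is $b(z) - 1$, and that for $W$ is $\sum_k z^{(p-1)p^k}$.
Subtracting the last two from the first gives the asserted series for $C''$.
\end{proof}

Let $Z$ be the cofiber of $\bar r$. It has even cells, and $J_{BP}$ is the
cofiber of the composite
$\Sigma^{-2} Z \to \Sigma^{-1}\overline{BP} \to S$. These two maps vanish in
$BP$-homology and have $BP$-modules as cofibers, so they begin an
Adams--Novikov resolution of $S$. Below, $\Ext$ is formed in
$BP_*BP$-comodules and tensored with $\Z_p$.

\begin{prop} \label{prop:homotopy}
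Let $X$ be a connective CW spectrum of finite type with cells in even
dimensions only. Then
$$
\pi_{2n}(J_{BP} \wedge X) \cong \Ext^{0,2n}(BP_*, BP_*X) \,,
$$
and $\pi_{2n-1}(J_{BP} \wedge X)$ is a finitely generated $\Z_p$-module with
torsion subgroup $\Ext^{1,2n}(BP_*, BP_*X)$.
\end{prop}

\begin{proof}
The two groups are the kernel and cokernel of
$r_* \: \pi_{2n}(BP \wedge X) \to \pi_{2n}(W \wedge X)$. Write $E^s(Y)$ for
$\Ext^{s,2n}(BP_*, BP_*(Y \wedge X))$. If $Y$ is a $BP$-wedge, then
$E^0(Y) = \pi_{2n}(Y \wedge X)$ and $E^1(Y) = 0$. The cofiber sequences
$S \to BP \to \overline{BP}$ and $\overline{BP} \to W \to Z$ consist of
spectra with even cells, so they induce short exact sequences of comodules.
We obtain exact sequences
\begin{gather*}
0 \to E^0(S) \to \pi_{2n}(BP \wedge X) \to E^0(\overline{BP})
\to E^1(S) \to 0 \,, \\
0 \to E^0(\overline{BP}) \to \pi_{2n}(W \wedge X) \to E^0(Z) \,.
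\end{gather*}
Hence $\ker(r_*) = E^0(S)$, and $\cok(r_*)$ contains $E^1(S)$, with quotient
a subgroup of $E^0(Z)$. The group $E^1(S)$ is torsion, since higher $\Ext$
groups vanish rationally, while $E^0(Z) \subset BP_{2n}(Z \wedge X)$ is
torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Combine Theorem~\ref{thm:main} with the case $X = S$ of the proposition.
Since $\Ext^{0,*}$ is $\Z_p$ in degree $0$ and vanishes otherwise, this gives
the even groups and the torsion in the odd groups. By \eqref{eq:fibd} and
Lemma~\ref{lem:cofiber}, the group in degree $2n-1$ is the cokernel of a map
$$
MU_{2n} \longto MU_{2n} \oplus MU_{2n-2} \oplus \dots \oplus MU_0 \,,
$$
whose kernel is the group in degree $2n$. This map is thus zero for $n=0$
and injective for $n\ge1$. The ranks follow, as $MU_{2i}$ has rank $P(i)$.
\end{proof}

\section{The linearization map}

We conclude with the proof of Theorem~\ref{thm:linearization}. Let $p$ be
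odd. For $m\ge1$ let $\alpha_m \in \pi_{qm-1}(S)$ be an element of order $p$
in the image of the complex $J$-homomorphism. We use the standard facts that
$\pi_*(S) \to \pi_*(j)$ is onto, that $\alpha_m$ desuspends to $S^3$, and
that $\alpha_m$ is the Bockstein of a class $x_m \in \pi_{qm}(S/p)$ mapping
to a unit multiple of $v_1^m$ in $\pi_*(\ell/p)$. See
\cite[\S\S 1.3, 1.5, 5.3]{Ra86}.

\begin{lemma} \label{lem:classes}
For each summand $\Sigma^{2i-1}\ell$ in \eqref{eq:tcz} there is a class
$z_i \in \pi_{2i-1}\TC(MU)$ that projects to a generator of
$\pi_{2i-1}(\Sigma^{2i-1}\ell)$ and satisfies $\alpha_m z_i = 0$ for all
$m\ge1$.
\end{lemma}

\begin{proof}
For $i\ge2$ let $\iota_i \in \pi_{2i-1}(\Sigma^\infty SU)$ be the
stabilization of a generator of $\pi_{2i-1}(SU)$. By Bott's theorem, its
integral Hurewicz image is $\pm(i-1)!$ times an exterior generator, modulo
decomposables. We have $\alpha_m \iota_i = 0$, since $\alpha_m$ exists on
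$S^3$ and $SU$ has no homotopy in even degrees.

For $i \ne p$ the class comes from the sphere. The map $\TC(S) \to \TC(\Z)$
factors through $\TC(MU)$. It is $(2p-2)$-connected, because $S \to H\Z$ is
$(2p-3)$-connected \cite{DGM13}. In view of \eqref{eq:tcs}, it suffices to
show that the $\alpha_m$ annihilate a generator of
$\pi_{2i-1}(\Sigma\CP^\infty_{-1}) \cong \Z_p$. Consider the cofiber sequence
$$
S^{-1} \longto \Sigma\CP^\infty_{-1} \longto \Sigma\CP^\infty_+ \longto S \,.
$$
The last map is the circle transfer, and its image on homotopy groups
contains that of the complex $J$-homomorphism \cite{Mu82}. This settles the
case $i=0$.

For $2 \le i \le p-2$, the Adams splittings of $\Sigma\CP^\infty_{-1}$ and
$\Sigma\CP^\infty$ have the same summand with cells in dimensions congruent
to $2i-1$ modulo $q$, see \cite{BM19}. This summand is a retract of
$\Sigma^\infty SU$, by the stable splitting of $\Sigma\CP^\infty$ off $SU$
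\cite{Mi85}. Its bottom homotopy group is generated by the image of
$\iota_i$, since $(i-1)!$ is prime to $p$. So that group is annihilated by
the $\alpha_m$.

For $i = p$ we take $z_p = \lambda_*(\iota_p)$, so that $\alpha_m z_p = 0$.
By \eqref{eq:tcz} we have $\pi_{2p-1}\TC(\Z) \cong \Z_p$. It is therefore
enough to show that $z_p$ has nonzero image in $\THH_{2p-1}(\Z) = \Z/p$.
Theorem~\ref{thm:main} identifies $\pi_*\THH(MU)$ with $MU_*(SU)$, which is
an exterior algebra over $MU_*$ on classes $e_k$ of degree $2k+1$, for
$k\ge1$. The image of $z_p$ there is $\pm(p-1)!\,e_{p-1}$, modulo products
of classes of positive degree. Such products map to zero in
$\THH_{2p-1}(\Z)$, because $\THH_*(\Z)$ vanishes in degrees $0 < * < 2p-1$.

The group $\THH_{2p-1}(\Z)$ is detected by the homology class
$\sigma\bar\xi_1$, see \cite{BM94}. That class comes from a primitive in
$H_*(\THH(MU))$ \cite[6.2]{LNR11}, which is a Hurewicz image since
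$\THH(MU)$ is a wedge of suspensions of $BP$. Hence
$\pi_{2p-1}\THH(MU) \to \THH_{2p-1}(\Z)$ is onto. It follows that $e_{p-1}$
has nonzero image, and so does $z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearization}]
The image of $\pi_*\TC(MU) \to \pi_*\TC(\Z)$ is a $\pi_*(S)$-submodule. It
contains the groups in degrees $0$ and $1$, since these come from $\TC(S)$.
Hence it contains $\pi_*(j \vee \Sigma j)$.

Let $z_i$ be as in Lemma~\ref{lem:classes}. The class
$x_m z_i \in \pi_*(\TC(MU)/p)$ has Bockstein $\alpha_m z_i = 0$, so it is the
reduction of a class in $\pi_{2i-1+qm}\TC(MU)$. The projection of this class
to $\Sigma^{2i-1}\ell$ reduces to a unit multiple of $v_1^m$, so it generates
the homotopy group in that degree. In any one degree, at most one of the
summands $\Sigma^{2i-1}\ell$ has nonzero homotopy. Therefore
$\pi_*\TC(MU) \to \pi_*\TC(\Z)$ is surjective.

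The map $K(MU) \to K(\Z)$ is the pullback of $\TC(MU) \to \TC(\Z)$ along the
cyclotomic trace \cite{DGM13}. Its connecting homomorphism factors through
that of $\TC(MU) \to \TC(\Z)$, which we have shown to be zero.
\end{proof}

\end{document}
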